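\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\title[Chains of three contact lines]
{Chains of three lines and the homogeneity of contact Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
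\begin{document}
\begin{abstract}
We give a short proof of the recent theorem that a complex contact Fano
manifold is homogeneous under its contact automorphisms. The only rational
curves used are contact lines. On a chain of three lines, the product of the
Levi pairings at the two corners takes values in the tensor product of the
fibres of the contact line bundle at the two ends. This product is regular
on the projective space of all chains, and it descends to sections of the
contact line bundle. The associated contact vector fields move points along
lines, which gives transitivity.
\end{abstract}
\maketitle

\section{Introduction}

Consider a connected complex projective manifold $Y$ of dimension $2n+1$,
$n\ge0$, and an exact sequence of vector bundles
\[
0\longrightarrow D\longrightarrow TY\xrightarrow{\theta}L\longrightarrow0
\]
in which $L$ has rank one. One calls $D$ a contact structure if the Levi form
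$\omega:\wedge^2D\to L$, $\omega(\xi,\eta)=\theta([\xi,\eta])$, is everywhere
nondegenerate. Then $-K_Y=(n+1)L$, and $(Y,D)$ is a contact Fano manifold
when $L$ is ample. We give a new proof of the following theorem.

\begin{theorem}\label{main}
For every contact Fano manifold $(Y,D)$, the identity component
$G=\Aut(Y,D)^0$ of the group of automorphisms preserving $D$ is transitive
on $Y$. Moreover, $TY$ is globally generated and $L$ is very ample.
\end{theorem}

For $n\ge1$, this means that $Y$ is the adjoint variety of a simple Lie
algebra \cite{Beauville}. Through twistor spaces, it implies the
LeBrun--Salamon conjecture \cite{LeBrun}.

Theorem~\ref{main} is due to OpenAI \cite{OpenAI}. Hu, Liu and Wan
\cite{HLW2} gave another proof, extending their solution of the
LeBrun--Salamon conjecture \cite{HLW1}, and Fu \cite{Fu} gave a simplified
account combining \cite{OpenAI} and \cite{HLW1}. All three proofs rest on
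conics transverse to $D$, which, as Fu explains, go back to Wi\'sniewski.
They select two contact lines by means of the smoothness and secant geometry
of the variety of minimal rational tangents (VMRT), and smooth their union
to a very free conic. They then extend a two-point tensor across the boundary
of a space of stable maps, and descend it. Special points of $Y$ are reached
by an expansion along the diagonal \cite{OpenAI,Fu}, or by producing conics
through every point \cite{HLW2}.

Of these steps we keep only the descent, in an elementary form. The tensor
is replaced by a product of two Levi pairings on chains of three lines.
Lines cannot break, so there is nothing to smooth and no boundary to cross.
Besides the classical reductions, the input from contact geometry is three
facts from Kebekus's paper \cite{Kebekus}, stated in Theorem~\ref{lines}.
Neither the smoothness of the VMRT nor its secant geometry is used.
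As in \cite{HLW2}, threefolds are left to their known classification.

Several ideas are borrowed. Buczy\'nski \cite{Buczynski}, following
Wi\'sniewski, studied the divisors swept out by chains of two lines in order
to recover the Killing form. Deducing homogeneity from a section of
$L\boxtimes L$ is the plan of \cite{OpenAI}. Descent by splitting a finite
cover over minimal rational curves is a method of Hwang and Mok
(see \cite[\S2]{Hwang}), applied to sections of $L$ in \cite{OpenAI,Fu}.
What appears to be new is the section \eqref{sigma}, Lemma~\ref{fibres},
and the use made of them.

\medskip
\noindent\textbf{Proof strategy and organization.}
Take a chain of three contact lines with vertices $x,z,w,y$. The Levi
pairings at its corners are naturally elements
\[
\alpha\in L_x\otimes L_z^{-1}\otimes L_w,\qquad
\beta\in L_z\otimes L_w^{-1}\otimes L_y.
\]
The corners cancel in $\sigma=\alpha\beta\in L_x\otimes L_y$. Hence $\sigma$
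is constant on any complete connected family of chains with fixed ends.
Section~\ref{sec-chains} deduces that, if $\sigma\ne0$, the last line of the
chain can be moved through a whole component of the family of lines through
$y$ without changing $x$, $y$ or $\sigma$.

Section~\ref{sec-sections} uses the same families of chains to show that the
lines through a general point form a single component. As $y$ slides along
the last line, $\sigma$ traces out a section of $L$ on that line. Thus, for
fixed $x$, every branch of the multivalued section $\sigma$ is single-valued
on a general line, and this forces $\sigma$ to be a section on $Y$. The
contact vector field of this section is a translation along the middle line
of the chain. It follows that chains cannot leave a $G$-orbit, so there is
only one orbit.

\medskip
\noindent\textbf{Conventions.}
We work over $\CC$. Varieties are irreducible, components are taken reduced,
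and $\PP(E)$ parametrizes lines in $E$. A general point is a point of a
suitable dense Zariski open set.

\subsection*{Classical reductions}

For each $s\in H^0(Y,L)$ there is a unique vector field $X_s$ which preserves
$D$ and satisfies $\theta(X_s)=s$ \cite[Proposition~2.1]{LeBrun}. Its flow
lies in $G$. At a zero $y$ of $s$, Cartan's formula gives
\begin{equation}\label{hamiltonian}
X_s(y)\in D_y,\qquad
\omega\bigl(X_s(y),\eta\bigr)=ds_y(\eta)\quad(\eta\in D_y).
\end{equation}

\begin{lemma}\label{reduction}
Either $G$ is transitive on $Y$, or $n\ge2$ and $\Pic(Y)=\ZZ[L]$.
\end{lemma}

\begin{proof}
If $n=0$, then $(Y,L)\simeq(\PP^1,\OO(2))$. For $n\ge1$, either
$\Pic(Y)=\ZZ[L]$, or $(Y,L)$ is $(\PP^{2n+1},\OO(2))$ or
$(\PP(T^*\PP^{n+1}),\OO(1,1))$; see \cite{KPSW} and
\cite[Proposition~2.3]{BKK}. A projective contact threefold with $b_2=1$ is
$\PP^3$; see \cite{Ye} and \cite[Theorem~1.2]{BP}. So $L$ is very ample
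unless $n\ge2$ and $\Pic(Y)=\ZZ[L]$. When $L$ is very ample,
\eqref{hamiltonian} and $\theta(X_s)=s$ show that the fields $X_s$ span every
tangent space. All $G$-orbits are then open, and there is only one.
\end{proof}

\section{Chains of contact lines}\label{sec-chains}

From here until the proof of Theorem~\ref{main}, assume that $n\ge2$ and
$\Pic(Y)=\ZZ[L]$.

\subsection{Basic definitions and facts on lines}

The normalized space of rational curves on $Y$ has a projective component
$\cK$ whose members have $L$-degree one and cover $Y$
\cite[\S2.3]{Kebekus}. We fix one, with universal $\PP^1$-bundle and
evaluation map
\[
\pi:\cU\longrightarrow\cK,\qquad e:\cU\longrightarrow Y.
\]
Both $\cK$ and $\cU$ are normal. A \emph{line} is a fibre $\ell$ of $\pi$,
mapped to $Y$ by $e$; its image may be singular. We write $TY|_\ell$ for
$(e^*TY)|_\ell$. The \emph{direction} of a point $a\in\ell$ is
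$de(T_a\ell)$. It lies in $D_{e(a)}$, because there is no nonzero map
$\OO(2)\to\OO(1)$. Two points in a fibre of $e$ are \emph{orthogonal} if
their directions are orthogonal for $\omega$.

\begin{theorem}[Kebekus]\label{lines}
\leavevmode
\begin{enumerate}
\item\label{splitting}
A general line $\ell$ has
$TY|_\ell\simeq\OO(2)\oplus\OO(1)^{\oplus(n-1)}\oplus\OO^{\oplus(n+1)}$.
\item\label{dimension}
Every fibre of $e$ has pure dimension $n-1$.
\item\label{span}
For general $y$, the directions of the points of $e^{-1}(y)$ span $D_y$.
\end{enumerate}
\end{theorem}

These are Lemma~3.5, Proposition~4.1 and Theorem~4.4 of \cite{Kebekus}.
Proposition~4.1 is stated there in the form that the lines through any point
sweep out a locus of dimension $n$. This gives (\ref{dimension}), since
$\dim\cU=3n$ by (\ref{splitting}), and only finitely many lines join two
distinct points, by bend and break.

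We also use the deformation theory of free curves \cite[II.1--II.3]{Kollar}.
Along a general line $\ell$, both $\cU$ and $e$ are smooth. Every section
$\xi$ of $TY|_\ell$ is the velocity of a deformation of $e|_\ell$ through
lines, and if $\xi(a)=0$ the deformation can be chosen to fix the image
of $a$.

\begin{definition}
A \emph{segment} is a point $(a,b)$ of $\cS=\cU\times_{\cK}\cU$, that is, two
points on one line, possibly equal. A \emph{chain} is a point of the
projective scheme $\cC=\cS\times_Y\cS\times_Y\cS$. It consists of segments
$(a_i,b_i)$ on lines $\ell_i$, $i=1,2,3$, with vertices
\[
x=e(a_1),\qquad z=e(b_1)=e(a_2),\qquad w=e(b_2)=e(a_3),\qquad y=e(b_3).
\]
We regard $a_i,b_i,x,z,w,y$ as morphisms on $\cC$, and put
$\epsilon=(x,y):\cC\to Y\times Y$.
\end{definition}

The variety $\cS$ has dimension $3n+1$, and both maps $\cS\to Y$ have all
fibres of dimension $n$. Let $M\to Y$ be a morphism from a projective
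variety. As $Y$ is smooth, every component of $M\times_Y\cS$ has dimension
at least $\dim M+n$. Therefore
\begin{equation}\label{adding}
\text{every component of $M\times_Y\cS$ has dimension $\dim M+n$ and maps
onto $M$.}
\end{equation}
In particular, every component of $\cC$ has dimension $5n+1$ and maps onto
each of the three factors $\cS$.

\subsection{The product of two Levi pairings}

For $a\in\cU$, write $L_a=L_{e(a)}$. The bundle $E=(\pi_*e^*L)^\vee$ has rank
two, and $\cU=\PP(E)$, with tautological line $L_a^{-1}\subset E_\ell$ at
$a\in\ell$. For a segment $(a,b)$ on $\ell$, the composite
\[
L_b^{-1}\longrightarrow E_\ell\longrightarrow
E_\ell/L_a^{-1}=T_a\ell\otimes L_a^{-1}
\]
is an element $\delta(a,b)\in T_a\ell\otimes L_a^{-1}\otimes L_b$, which
vanishes exactly when $a=b$. In an affine coordinate $u$ on $\ell$ and the
frame $(1,u)$ of the tautological bundle,
\begin{equation}\label{delta}
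\delta(a,b)=\bigl(u(b)-u(a)\bigr)\,\partial_u.
\end{equation}
Put $v(a,b)=de_a(\delta(a,b))\in D_{e(a)}\otimes L_a^{-1}\otimes L_b$.
To a chain we attach
\begin{equation}\label{sigma}
\begin{aligned}
\alpha&=\omega_z\bigl(v(b_1,a_1),v(a_2,b_2)\bigr)
 \in L_x\otimes L_z^{-1}\otimes L_w,\\
\beta&=\omega_w\bigl(v(b_2,a_2),v(a_3,b_3)\bigr)
 \in L_z\otimes L_w^{-1}\otimes L_y,\\
\sigma&=\alpha\beta\in L_x\otimes L_y.
\end{aligned}
\end{equation}
These are built from homomorphisms of vector bundles, so they are regular
sections on the whole of $\cC$. Call a chain \emph{nondegenerate} if
$\sigma\ne0$. This means that $a_i\ne b_i$ for each $i$, and that neither
$b_1,a_2$ nor $b_2,a_3$ is an orthogonal pair.

\subsection{Chains with fixed ends}

\begin{lemma}\label{fibres}
Let $F$ be an irreducible component of a fibre $\epsilon^{-1}(x,y)$, and
suppose that $F$ contains a nondegenerate chain. Then $\sigma$ is constant on
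$F$, and the following hold.
\begin{enumerate}
\item\label{product}
There is a morphism $g:F\times\PP^1\to Y$ such that $g(c,\cdot)$ parametrizes
the middle line of $c$, with $a_2$ at $0$ and $b_2$ at $\infty$.
\item\label{finite}
The morphisms $z,w:F\to Y$ and $b_3:F\to e^{-1}(y)$ are finite, and
$\dim F=n-1$.
\end{enumerate}
Consequently, $\epsilon$ maps every component of $\cC$ containing a
nondegenerate chain onto $Y\times Y$.
\end{lemma}

\begin{proof}
The morphism $\sigma:F\to L_x\otimes L_y\simeq\CC$ is constant because $F$ is
projective. Thus all chains in $F$ are nondegenerate. In particular $\alpha$
vanishes nowhere on $F$, which gives
\begin{equation}\label{equal}
z^*L\simeq w^*L\quad\text{on }F.
\end{equation}
Since $a_i\ne b_i$, we also have
$E_{\ell_i}=L_{a_i}^{-1}\oplus L_{b_i}^{-1}$ on $F$. For $i=2$ the two
summands are isomorphic by \eqref{equal}. This proves (\ref{product}).

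Let $\Gamma\subset F$ be a closed irreducible curve. If $z$ or $w$ is
constant on $\Gamma$, then both are, by \eqref{equal} and the ampleness of
$L$. Each $E_{\ell_i}$ is then trivial on $\Gamma$, so the lines $\ell_i$
form a product $\Gamma\times\PP^1$ on which $L$ has degree zero along every
$\Gamma\times\{t\}$. These curves are contracted in $Y$. Hence the three
lines are constant, as are the four vertices, which is absurd. So $z$ and $w$
are finite. If $b_3$ is constant on $\Gamma$, then $a_3$ maps $\Gamma$ into
the affine line $\ell_3\setminus\{b_3\}$. Then $a_3$ is constant, and so is
$w$, which was just excluded. Thus $b_3$ is finite, and $\dim F\le n-1$.

Every component of $\cC$ has dimension $\dim(Y\times Y)+n-1$. The theorem on
dimensions of fibres now gives $\dim F=n-1$ and the last assertion.
\end{proof}

\section{Sections of $L$ and contact homogeneity}\label{sec-sections}

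\subsection{General tools for finite covers}

The first lemma is a form of the Hwang--Mok lemma
\cite[Proposition~2.2]{Hwang}. A \emph{lift} of a line $\ell$ to a cover
$Z\to Y$ is a morphism $\ell\to Z$ over $Y$.

\begin{lemma}\label{covers}
Let $q:Z\to Y$ be a finite surjective morphism of degree $d\ge2$ from a
normal variety. The locus $R\subset Z$ where $q$ is not \'etale is nonempty
and of pure codimension one. A general line has fewer than $d$ lifts to $Z$,
and none of them meets $R$.
\end{lemma}

\begin{proof}
Fano manifolds are simply connected, so the first assertion follows from
purity of the branch locus. A general line $\ell$ meets the divisor $B=q(R)$,
which is ample. Since $e$ is smooth along $\ell$, generic smoothness shows
that it does so transversally, at smooth points of $B$. Near a point $r\in R$
over a smooth point of $B$, the map $q$ has the analytic form
$(t_1,t_2,\dots)\mapsto(t_1^m,t_2,\dots)$ with $m\ge2$. A lift through $r$
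would make the equation of $B$ vanish to order at least $m$ on $\ell$. So no
lift meets $R$.

Choose $a\in\ell$ and $r\in R$ with $e(a)=q(r)$. If there were $d$ distinct
lifts, they would exhaust the fibre of $q$ over $e(t)$ for all $t\ne a$ near
$a$. Some points of these fibres tend to $r$ as $t\to a$, so one of the lifts
would pass through $r$.
\end{proof}

Consider the Stein factorization
\[
\cU\xrightarrow{e'}Y'\xrightarrow{p}Y
\]
of $e$. The variety $Y'$ is normal, and a general fibre of $e'$ is normal and
connected, hence irreducible. Each line $\ell$ has the lift $e'|_\ell$.
Thus, for general $\ell$, the curve $e'(\ell)$ misses the non-\'etale locus
$R$ of $p$.

\begin{lemma}\label{closed}
Let $H\subset Y'$ be closed of pure codimension one and disjoint from
$e'(\ell)$ for general $\ell$. Then every curve $e'(\ell)$ which meets $H$ is
contained in $H$.
\end{lemma}

\begin{proof}
An equidimensional dominant morphism to a normal variety is open, by
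Chevalley's criterion \cite[14.4.4]{EGA}. This applies to $e'$ by
Theorem~\ref{lines}(\ref{dimension}). Hence each component of $e'^{-1}(H)$
dominates a component of $H$, with fibres of dimension $n-1$, and is a
divisor in $\cU$. It does not dominate $\cK$, so it is a union of fibres of
the $\PP^1$-bundle $\pi$.
\end{proof}

\subsection{The lines through a general point}

We now show that $p$ has degree one. This was a long-standing gap in the
theory of contact lines \cite[Remark~3.2]{Buczynski}, and in \cite{HLW2} the
irreducibility of the VMRT is obtained from conics. The next lemma excludes
the case of a VMRT with linear components. Its first step is the usual
construction of a foliation in that case \cite{Araujo,Hwang}.

\begin{lemma}\label{nonlinear}
Two general points of a general fibre of $e'$ are not orthogonal.
\end{lemma}

\begin{proof}
Suppose the contrary. For general $y'\in Y'$, the directions of the points of
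$e'^{-1}(y')$ then span an isotropic subspace $P_{y'}\subset D_{p(y')}$,
which we also view in $T_{y'}Y'$. Let $d$ be the number of distinct values of
$P$ over a general point of $Y$. By Theorem~\ref{lines}(\ref{span}), $d\ge2$.
These values are the sheets of a finite cover $Z\to Y$ of degree $d$, namely
the normalization of $Y$ in the function field of the image of $P$ in the
Grassmann bundle of $D$. We shall contradict Lemma~\ref{covers} by showing
that all $d$ branches of $P$ are single-valued along a general line.

\smallskip
\noindent\emph{First integrals.}
Let $(a,b)$ be a general segment on a line $\ell$, and let
$N\subset TY|_\ell$ be the sum of the $n$ positive summands. With $\xi$
ranging over the sections of $TY|_\ell$, the splitting gives
\[
\{\xi'(b):\xi(b)=0\}=N_b=\{\xi(b):\xi(a)=0\}.
\]
A deformation of $\ell$ fixing the image of $b$ keeps the direction at $b$
inside $P_{e'(b)}$. So the first equality gives $N_b\subset P_{e'(b)}$. By
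isotropy, $N_b=P_{e'(b)}$, and this space is Lagrangian. By the second
equality, it is the tangent space at $e'(b)$ to the variety swept out by the
curves $e'(\ell')$ through $e'(a)$. Hence $P$ is a foliation of rank $n$ with
algebraic leaves. Choose rational functions $\varphi_0,\dots,\varphi_n$ on
$Y'$ such that $P=\bigcap_j\ker d\varphi_j$ at general points; functions of
the Chow point of the leaf will do.

A general curve $e'(\ell)$ misses the indeterminacy locus of
$\varphi_j:Y'\dashrightarrow\PP^1$, since its preimage in $\cU$ has
codimension at least two. The curve is tangent to $P$, so $\varphi_j$ is
constant and finite on it. Lemma~\ref{closed} therefore applies to the union
$H$ of $R$ and the polar divisors of the $\varphi_j$.

\smallskip
\noindent\emph{Distinct values of $P$ are complementary.}
Let $(a_2,b_2)$ be a general segment, and let $Q\ne P_{e'(a_2)}$ be a value
of $P$ over $e(a_2)$. The directions in the irreducible fibre of $e'$ through
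$a_2$ span $P_{e'(a_2)}$. So the direction of its general point $a_2$ is not
contained in $Q=Q^\perp$. The same reasoning applies at $b_2$. Thus
$(a_2,b_2)$ is the middle segment of a nondegenerate chain $c$ with
$P_{e'(b_1)}=Q$. By \eqref{adding}, we may take $c$ general in a component
of $\cC$. Then $\cC$ and $\epsilon$ are smooth at $c$. Let $F$ be the
component through $c$ of the fibre of $\epsilon$. The maps $(\epsilon,z)$ and
$(\epsilon,w)$ are quasi-finite near $c$ by Lemma~\ref{fibres}, hence
immersive at the general point $c$. So $dz$ and $dw$ are injective on $T_cF$.

Let $\eta\in Q\cap P_{e'(a_2)}$. This vector lies in the positive parts of
both $TY|_{\ell_1}$ and $TY|_{\ell_2}$, so these bundles have sections with
\[
\xi_1(a_1)=0,\qquad \xi_1(b_1)=\eta=\xi_2(a_2),\qquad \xi_2(b_2)=0.
\]
Together with the zero section on $\ell_3$, they define a vector in $T_cF$ on
which $dw$ is zero and $dz$ is $\eta$. Hence $\eta=0$. As $a_2$ was general,
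any two distinct values of $P$ over a general point of $Y$ meet only in zero.

\smallskip
\noindent\emph{There is no monodromy along $\ell_2$.}
The map $e'\circ a_1$ is constant on $F$, because $p$ is finite. Its value is
outside $H$, because $c$ is general. By Lemma~\ref{closed}, $e'\circ b_1$
maps all of $F$ into $Y'\setminus H$. It lifts the restriction to
$F\times\{0\}$ of the map $g$ of Lemma~\ref{fibres}(\ref{product}). Since $p$
is \'etale outside $H$ and $F$ is compact, it extends to a holomorphic lift
\[
\widetilde g:F\times\Delta\longrightarrow Y'\setminus H
\]
of $g$, where $\Delta$ is a small disc about $0$. The holomorphic functions
$\varphi_j\circ\widetilde g$ are constant on each compact variety
$F\times\{t\}$.

Since $\dim F=n-1>0$, we can choose $0\ne\zeta\in T_cF$. Then
$\xi(t)=dg_{(c,t)}(\zeta,0)$ is a global section of $TY|_{\ell_2}$, with
$\xi(0)=dz(\zeta)\ne0$. For small $t$, its lift
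$d\widetilde g_{(c,t)}(\zeta,0)$ is killed by every $d\varphi_j$. Thus
$\xi(t)$ lies in the branch of $P$ through $Q$. This relation persists under
analytic continuation along $\ell_2$, and $Q$ is the only value of $P$ over
$e(a_2)$ which contains $\xi(0)$. So the branch through $Q$ is single-valued
on $\ell_2$.

This holds for each of the $d-1$ choices of $Q$, and the remaining branch
$t\mapsto P_{e'(t)}$ is also single-valued. The general line $\ell_2$
therefore has $d$ lifts to $Z$, a contradiction.
\end{proof}

\begin{proposition}\label{irreducible}
Any two points of $Y$ are the ends of a chain, and the general fibre of $e$
is irreducible.
\end{proposition}

\begin{proof}
Let $\cC'\subset\cC$ be the closed set of chains with $e'(b_1)=e'(a_2)$ and
$e'(b_2)=e'(a_3)$. Its fibre over a general middle segment is irreducible of
dimension $2n$, and contains a nondegenerate chain by Lemma~\ref{nonlinear}.
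So $\cC'$ has a component of dimension $5n+1$ containing a nondegenerate
chain. This is a component of $\cC$, and Lemma~\ref{fibres} gives
$\epsilon(\cC')=Y\times Y$. By dimension,
\[
(e'\circ a_1,\,e'\circ b_3):\cC'\longrightarrow Y'\times Y'
\]
is surjective too. But by Lemma~\ref{closed}, a chain of $\cC'$ which starts
in $R$ also ends in $R$. Hence $R$ is empty, and $p$ is an isomorphism by
Lemma~\ref{covers}.
\end{proof}

\subsection{Descent and contact homogeneity}

Fix a dense open set $Y^\circ\subset Y$ such that, for $y\in Y^\circ$, the
fibre $e^{-1}(y)$ is irreducible and its directions span $D_y$.

\begin{proposition}\label{descent}
Let $x\in Y^\circ$, and fix an isomorphism $L_x\simeq\CC$. There is a section
$s\in H^0(Y,L)$ such that $\sigma(c)=s(y)$ for every $y\in Y$ and every chain
$c$ from $x$ to $y$.
\end{proposition}

\begin{proof}
The set $\cC_x$ of chains starting at $x$ is irreducible of dimension $3n$.
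To see this, add one segment at a time. At each stage the last vertex lies
generically in $Y^\circ$, since it can equal $x$. So the general fibre of the
next stage is irreducible, and \eqref{adding} shows that this stage has only
one component.

If $\sigma$ vanishes on $\cC_x$, take $s=0$. Otherwise $\cC_x\to Y$ has a
fibre component of dimension $n-1$, by Lemma~\ref{fibres}, and is therefore
surjective. Let $\Sigma$ be the image of $\cC_x$ under $\sigma$ in the total
space of $L$. This variety is proper and affine over $Y$, hence finite over
$Y$, of some degree $d$. It is not the zero section.

Take a general line $\ell$ and a general point $b\in\ell$. Over $y=e(b)$, the
map $\Sigma\to Y$ is \'etale, and its fibre consists of $d$ nonzero elements
of $L_y$. Each is the value of $\sigma$ on some component $F$ of
$\epsilon^{-1}(x,y)$. By Lemma~\ref{fibres}(\ref{finite}),
$b_3:F\to e^{-1}(y)$ is a finite morphism of projective varieties of the same
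dimension, so it is onto. Thus $F$ contains a chain with $b_3=b$. Let $b_3$
move along $\ell$, keeping the rest of this chain fixed. Then $\sigma$ gives
a lift $\ell\to\Sigma$ through the chosen element of $L_y$.

Hence $\ell$ has $d$ lifts to the normalization of $\Sigma$, and $d=1$ by
Lemma~\ref{covers}. The finite birational morphism $\Sigma\to Y$ is an
isomorphism, so $\Sigma$ is the graph of a section.
\end{proof}

\begin{proposition}\label{orbit}
If $e(\ell)$ meets $Y^\circ$, then $e(\ell)$ is contained in one $G$-orbit.
\end{proposition}

\begin{proof}
All but finitely many $a\in\ell$ have nonzero direction and satisfy
$z=e(a)\in Y^\circ$. Fix such a point. As the directions at $z$ span $D_z$,
some $b_1\in e^{-1}(z)$ is not orthogonal to $a$. On the line of $b_1$,
choose $a_1\ne b_1$ with $x=e(a_1)\in Y^\circ$. Let $s$ be the section
attached to $x$ by Proposition~\ref{descent}. For $b\in\ell$, put
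\[
\alpha(b)=\omega_z\bigl(v(b_1,a_1),v(a,b)\bigr),\qquad
W(b)=\alpha(b)\,\delta(b,a)\in L_x\otimes T_b\ell=T_b\ell.
\]
By \eqref{delta}, the vector field $W$ is a nonzero multiple of
$(u-u(a))^2\partial_u$. Its flow is the group of translations of the affine
line $\ell\setminus\{a\}$.

Suppose that $w=e(b)\in Y^\circ$, and let $a_3\in\ell_3$ be any point of
$e^{-1}(w)$. For $t\in\ell_3$, the chain with segments $(a_1,b_1)$, $(a,b)$,
$(a_3,t)$ gives
\[
s(e(t))=\omega_w\bigl(de(W(b)),\,v(a_3,t)\bigr).
\]
Taking $t=a_3$ gives $s(w)=0$. Differentiating at $t=a_3$, using
\eqref{delta}, gives
\[
ds_w(\eta)=\omega_w\bigl(de(W(b)),\eta\bigr)
\]
for $\eta$ in the direction of $a_3$. These directions span $D_w$, so
\eqref{hamiltonian} yields $X_s(e(b))=de(W(b))$. By continuity this holds for
every $b\in\ell$. Thus $e$ carries the flow of $W$ to that of $X_s$, and
$e(\ell\setminus\{a\})$ lies in one $G$-orbit. A second choice of $a$
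completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
To prove transitivity, we may assume by Lemma~\ref{reduction} that $n\ge2$
and $\Pic(Y)=\ZZ[L]$. The connected group $G$ preserves the component $\cK$.
So Proposition~\ref{orbit} holds for every line meeting $G\cdot Y^\circ$.
Fix $x\in Y^\circ$. Then every line which meets the orbit $G\cdot x$ is
contained in it. By Proposition~\ref{irreducible}, every point of $Y$ is
joined to $x$ by a chain. Hence $Y=G\cdot x$.

In all cases, transitivity implies that $TY$ is globally generated. The group
$G$ is linear, since it acts faithfully on $H^0(Y,L^{\otimes m})$ for large
$m$. Its projective homogeneous space $Y$ is therefore a flag variety. On a
flag variety, ample line bundles are very ample
\cite[Exercise~3.1.E(1)]{BrionKumar}, and this applies to $L$.
\end{proof}

\end{document}
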